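\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cO}{\mathcal O}
\newcommand{\Gal}{\mathrm{Gal}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A Galois cover of $\CP^1\times T$]
{A short computation of the fundamental group of a Galois cover of
$\CP^1\times T$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a smooth plane cubic $T$, consider a generic projection of
$X=\CP^1\times T\subset\CP^5$ to the plane, and its Galois cover
$X_{\Gal}$. Amram, Goldberg, Teicher and Vishne proved that
$\pi_1(X_{\Gal})\cong\Z^{10}$. We give a new proof by identifying
$X_{\Gal}$ with the preimage of a plane under a finite map
$T^5\to\CP^5$. The Lefschetz hyperplane theorem then gives
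$\pi_1(X_{\Gal})\cong\pi_1(T^5)$.
\end{abstract}

\maketitle

\section{Overview}\label{sec:1}

Fix a complex torus $T\subset\CP^2$, that is, a smooth cubic curve, and
regard $X=\CP^1\times T$ as a surface in $\CP^5$ through the Segre
coordinates $s_it_j$. Projection from a plane disjoint from $X$ gives a
map $f\colon X\to\CP^2$ of degree $6$. Its Galois cover is
\begin{equation}\label{eq:gal}
X_{\Gal}=\overline{X\times_f\cdots\times_fX-\Delta}\ \subset\ X^6,
\end{equation}
where the fibered product has six factors and $\Delta$ is the set of
tuples with two equal entries. The main theorem of Amram, Goldberg,
Teicher and Vishne \cite{AGTV} states that
$\pi_1(X_{\Gal})\cong\Z^{10}$ when the center of the projection is a
general plane. We prove this for every center disjoint from $X$
(Theorem~\ref{main}).

The proof in \cite{AGTV} degenerates $X$ to six planes, regenerates the
braid monodromy of the branch curve, and obtains the group through van
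Kampen and Reidemeister--Schreier presentations. Amram and Goldberg
\cite{AG} extended that computation to tori of higher degree, and later
work on products with $\CP^1$ also proceeds by degeneration
\cite{FT,MAG}. Liedtke \cite{Li} shortened the group theory by
describing a quotient of $\pi_1(X_{\Gal})$ for a large class of
surfaces. To know that this quotient is the whole group for
$\CP^1\times T$, he relies on the braid monodromy computations.

Our proof needs no degeneration, no information about the branch curve
and no group presentation. The fiber of $f$ over a point is the set of
six points in which a certain conic meets $T$, and this conic depends
linearly on the point. All ordered sextuples cut on $T$ by conics form a
torus $A\cong T^5$, and forgetting the order is a finite map from $A$ to
the space $\CP^5$ of conics. So $X_{\Gal}$ is the preimage of a plane,
and it has the same fundamental group as $A$.

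The closest earlier idea is due to Zariski \cite{Za} and was developed
by Dolgachev and Libgober \cite{DL}. They study the complement of the
dual of a plane curve by viewing the dual as a plane section of the
discriminant of a complete linear system, and applying a theorem of
Lefschetz type. We pass to the complete linear system in the same way,
but apply the Lefschetz theorem to the compact cover. Incidence surfaces
such as the one in Lemma~\ref{lem:incidence} are known as dualizing
coverings; see \cite{Ku} and also \cite{BL}. The quotient
$A/S_6\cong\CP^5$ is classical. To our knowledge, these ideas have not
been used before to prove the theorem of \cite{AGTV}.

Section~\ref{sec:2} describes the fibers of $f$. Section~\ref{sec:3}
embeds $X_{\Gal}$ in $A$, and Section~\ref{sec:4} deduces the main
theorem. We quote the classical theorems of Bertini, Abel and Lefschetz,
each where it is first needed. Algebraic sets carry their reduced
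structure and the classical topology.

\section{The fibers of $f$}\label{sec:2}

The projection is given by three linear forms in the $s_it_j$, so
\[
f(s,t)=[\,s_0\,a(t)+s_1\,b(t)\,]
\]
for two linear maps $a,b\colon\C^3\to\C^3$. Since the center misses $X$,
the vectors $a(t)$ and $b(t)$ are linearly independent for every
$t\in T$. Put
\[
Q_p(t)=\det\bigl(p,\,a(t),\,b(t)\bigr).
\]
This form is linear in $p$ and quadratic in $t$.

\begin{lemma}\label{lem:incidence}
The map $(s,t)\mapsto(f(s,t),t)$ is an isomorphism
\[
X\cong\{(p,t)\in\CP^2\times T : Q_p(t)=0\}.
\]
\end{lemma}

\begin{proof}
As $a(t)$ and $b(t)$ are independent, $Q_p(t)=0$ holds exactly when
$p=s_0a(t)+s_1b(t)$ for some $s$. This $s$ is unique, and by Cramer's
rule it depends regularly on $(p,t)$.
\end{proof}

From now on we write points of $X$ as pairs $(p,t)$, so that $f(p,t)=p$.

Let $P=|\cO_T(2)|$ be the complete linear system on $T$ that contains
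the divisors cut by conics. It has degree $6$, so $P\cong\CP^5$ by
Riemann--Roch. We use the following form of Bertini's theorem.

\begin{theorem}[Bertini; {\cite[III.10.9 and III.10.9.2]{Ha}}]
\label{thm:bertini}
On a smooth complex quasi-projective variety of pure dimension $k$, the
general member of a finite-dimensional linear system without base points
is a reduced smooth divisor (possibly empty).
\end{theorem}

\begin{lemma}\label{lem:net}
For every $p\in\CP^2$ the equation $Q_p=0$ cuts a divisor $D_p\in P$ on
$T$. The map $p\mapsto D_p$ is an isomorphism of $\CP^2$ onto a plane
$\Lambda\subset P$. The set $U\subset\Lambda$ of divisors consisting of
six distinct points is dense in $\Lambda$.
\end{lemma}

\begin{proof}
Take a line in $\CP^2$ not passing through $p$. The fiber $f^{-1}(p)$ is
a closed algebraic subset of $\CP^5$ that misses the hyperplane lying
over this line, so it is finite. By Lemma~\ref{lem:incidence}, $Q_p$
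therefore does not vanish identically on $T$. Thus the linear map
$\C^3\to H^0(T,\cO_T(2))$, $p\mapsto Q_p|_T$, is injective, which proves
the first two assertions.

For each $t\in T$ we have $Q_p(t)\neq0$ whenever $p$ is outside the span
of $a(t)$ and $b(t)$. So $\Lambda$ has no base points, and the last
assertion is Theorem~\ref{thm:bertini} for the curve $T$.
\end{proof}

\section{The map $\sigma$}\label{sec:3}

Give $T$ the group law $\oplus$ whose origin is a flex, and let
\[
A=\{(t_1,\dots,t_6)\in T^6 : t_1\oplus\cdots\oplus t_6=0\}.
\]
Forgetting $t_6$ is an isomorphism $A\cong T^5$. Recall that the
symmetric product $T^6/S_6$ is the variety of effective divisors of
degree $6$ on $T$.

\begin{theorem}[Abel; {\cite[Chapter~I, \S3 and Chapter~IV]{ACGH}}]
\label{thm:abel}
A divisor $t_1+\cdots+t_6$ belongs to $P$ if and only if
$t_1\oplus\cdots\oplus t_6=0$. This identifies the projective space $P$,
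as a variety, with the fiber over $0$ of the sum map $T^6/S_6\to T$.
\end{theorem}

Hence $A$ is the full preimage of $P$ under the quotient map
$T^6\to T^6/S_6$, and this map restricts to a finite surjective morphism
\[
\sigma\colon A\to P,\qquad \sigma(t_1,\dots,t_6)=t_1+\cdots+t_6 .
\]

\begin{lemma}\label{lem:dense}
If $W\subset Z\subset P$ and $W$ is dense in $Z$, then $\sigma^{-1}(W)$
is dense in $\sigma^{-1}(Z)$.
\end{lemma}

\begin{proof}
The quotient map of a group action is open, and so is its restriction
$\sigma^{-1}(Z)\to Z$ to a full preimage. The image of any nonempty open
subset of $\sigma^{-1}(Z)$ therefore meets $W$.
\end{proof}

\begin{theorem}\label{thm:cover}
The projection $X^6\to T^6$ maps $X_{\Gal}$ isomorphically onto
$Y=\sigma^{-1}(\Lambda)\subset A$.
\end{theorem}

\begin{proof}
For $y=(t_1,\dots,t_6)\in Y$, let $p\in\CP^2$ be the point with
$D_p=\sigma(y)$. By Lemma~\ref{lem:net} it is unique and depends
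regularly on $y$. Each pair $(p,t_i)$ lies in $X$, so we obtain a
morphism
\[
j\colon Y\to X^6,\qquad j(y)=\bigl((p,t_1),\dots,(p,t_6)\bigr).
\]
Its image is Zariski closed because $Y$ is projective, and the
projection to $T^6$ restricts to an inverse $j(Y)\to Y$. It remains to
show that $j(Y)=X_{\Gal}$.

A point of $X\times_f\cdots\times_fX-\Delta$ consists of a point
$p\in\CP^2$ and six distinct points $t_1,\dots,t_6$ of $D_p$. Since
$D_p$ has degree $6$, this means that $D_p=t_1+\cdots+t_6\in U$. Thus
\[
X\times_f\cdots\times_fX-\Delta=j\bigl(\sigma^{-1}(U)\bigr).
\]
By Lemmas~\ref{lem:net} and~\ref{lem:dense}, $\sigma^{-1}(U)$ is dense
in $Y$. Taking closures gives $X_{\Gal}=j(Y)$.
\end{proof}

\section{The fundamental group}\label{sec:4}

We descend from $A$ to $Y$ by three hyperplane sections. The following
theorem allows the sections to be singular.

\begin{theorem}[Lefschetz; {\cite[Theorem~7.4]{Mi}}]\label{thm:lefschetz}
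Let $V\subset\CP^N$ be a closed algebraic subset of pure dimension $k$,
and let $H$ be a hyperplane containing all singular points of $V$. Then
$\pi_i(V,V\cap H)=0$ for $i<k$.
\end{theorem}

Irreducibility of $V$ is immaterial here, since its components can meet
only inside $H$. If $k\ge3$ and $V$ is connected, the exact sequence of
the pair shows that $V\cap H$ is connected and that
$\pi_1(V\cap H)\to\pi_1(V)$ is an isomorphism.

\begin{theorem}\label{main}
For every center of projection disjoint from $X$, the Galois cover
$X_{\Gal}$ is connected and
\[
\pi_1(X_{\Gal})\cong\pi_1(T^5)\cong\Z^{10}.
\]
\end{theorem}

\begin{proof}
Choose a general hyperplane $\Lambda_4$ of $P$ containing $\Lambda$, and
then a general hyperplane $\Lambda_3$ of $\Lambda_4$ containing
$\Lambda$. Put $\Lambda_2=\Lambda$, $\Lambda_5=P$ and
$Y_k=\sigma^{-1}(\Lambda_k)$, so that
\[
Y=Y_2\subset Y_3\subset Y_4\subset Y_5=A.
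\]
We check that Theorem~\ref{thm:lefschetz} applies to each pair
$(Y_k,Y_{k-1})$.

The set $Y_5-Y$ is smooth of dimension $5$. The hyperplanes of
$\Lambda_k$ containing $\Lambda$ have no common point outside $\Lambda$,
so they pull back to a linear system without base points on $Y_k-Y$.
Theorem~\ref{thm:bertini}, applied for $k=5$ and then $k=4$, shows that
$Y_4-Y$ and $Y_3-Y$ are smooth of pure dimensions $4$ and $3$. Hence for
$k=3,4,5$ the open subset $Y_k-Y_{k-1}$ of $Y_k-Y$ is smooth of pure
dimension $k$. It is dense in $Y_k$ by Lemma~\ref{lem:dense}. So $Y_k$
has pure dimension $k$, and its singular points lie in $Y_{k-1}$.

Since $\sigma$ is finite, $L=\sigma^*\cO_P(1)$ is ample
\cite[Proposition~1.2.13]{La}. Embed $A$ in a projective space by all
sections of a very ample power $L^m$. Let $h$ be a linear form on $P$
that cuts $\Lambda_{k-1}$ on $\Lambda_k$. Then $(\sigma^*h)^m$ is a
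section of $L^m$, and the corresponding hyperplane $H$ satisfies
$Y_k\cap H=Y_{k-1}$ as sets.

Now apply Theorem~\ref{thm:lefschetz} for $k=5,4,3$ in turn. It shows
that $Y$ is connected and that the inclusion induces
$\pi_1(Y)\cong\pi_1(A)$. Finally, $X_{\Gal}\cong Y$ by
Theorem~\ref{thm:cover}, and $A\cong T^5$ is a real torus of dimension
$10$.
\end{proof}

\begin{remark}
The same argument gives the theorem of \cite{AG}. Let $T\subset\CP^r$ be
a smooth curve of genus one and degree $d$, so that \eqref{eq:gal} has
$2d$ factors. Now $a$ and $b$ map $\C^{r+1}$ to $\C^3$, the system
$P=|\cO_T(2)|$ has dimension $2d-1$, and $A\cong T^{2d-1}$ is the
corresponding fiber of the sum map $T^{2d}\to T$. The flag from
$\Lambda$ to $P$ has $2d-3$ steps instead of three. Nothing else
changes, and $\pi_1(X_{\Gal})\cong\Z^{4d-2}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AG}
M.~Amram and D.~Goldberg,
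\emph{Higher degree Galois covers of $\CP^1\times T$},
Algebr. Geom. Topol. \textbf{4} (2004), 841--859.

\bibitem{AGTV}
M.~Amram, D.~Goldberg, M.~Teicher and U.~Vishne,
\emph{The fundamental group of a Galois cover of $\CP^1\times T$},
Algebr. Geom. Topol. \textbf{2} (2002), 403--432.

\bibitem{ACGH}
E.~Arbarello, M.~Cornalba, P.~A. Griffiths and J.~Harris,
\emph{Geometry of Algebraic Curves, Volume I},
Grundlehren Math. Wiss. 267, Springer, 1985.

\bibitem{BL}
Yu.~Burman and S.~Lvovski,
\emph{On projections of smooth and nodal plane curves},
arXiv:1311.1904.

\bibitem{DL}
I.~Dolgachev and A.~Libgober,
\emph{On the fundamental group of the complement to a discriminant
variety}, in: Algebraic Geometry (Chicago, 1980),
Lecture Notes in Math. 862, Springer, 1981, 1--25.

\bibitem{FT}
M.~Friedman and M.~Teicher,
\emph{On fundamental groups related to degeneratable surfaces:
conjectures and examples}, arXiv:1106.5636.

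\bibitem{Ha}
R.~Hartshorne,
\emph{Algebraic Geometry},
Grad. Texts in Math. 52, Springer, 1977.

\bibitem{Ku}
Vik.~S. Kulikov,
\emph{On the Galois groups of the dualizing coverings for plane curves},
arXiv:1403.1426.

\bibitem{La}
R.~Lazarsfeld,
\emph{Positivity in Algebraic Geometry I},
Ergeb. Math. Grenzgeb. (3) 48, Springer, 2004.

\bibitem{Li}
C.~Liedtke,
\emph{Fundamental groups of Galois closures of generic projections},
Trans. Amer. Math. Soc. \textbf{362} (2010), 2167--2188;
arXiv:math/0505406.

\bibitem{Mi}
J.~Milnor,
\emph{Morse Theory},
Ann. of Math. Stud. 51, Princeton University Press, 1963.

\bibitem{MAG}
J.-L. Mo, M.~Amram and C.~Gong,
\emph{Topological and arithmetic characteristics about products of
projective lines with complex tori}, arXiv:2602.14745.

\bibitem{Za}
O.~Zariski,
\emph{The topological discriminant group of a Riemann surface of
genus $p$}, Amer. J. Math. \textbf{59} (1937), 335--358.

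\end{thebibliography}

\end{document}
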